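# The monodromy of the Milnor fiber for pure braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the eigenspaces of the monodromy on the cohomology of the Milnor fiber of the braid arrangement. When the order of the eigenvalue is a power of a prime $p$, we identify the eigenspace, in every degree, with the cohomology of an explicit variety in characteristic $p$. We also show that, in a linear range of degrees, it is free of rank one or two over the ring of invariant classes. This gives the characteristic polynomial of the monodromy for $n$ strands in all degrees up to $2\lfloor n/3\rfloor-2$.

## 1 Introduction

Let $\Delta=\prod_{i<j}(z_i-z_j)$ and let
$$\mathbf F_n=\Big\{z\in\mathbb C^n : \sum z_i=0,\ \Delta(z)=1\Big\}$$
be the Milnor fiber of the braid arrangement. The monodromy is multiplication by a primitive $\binom n2$-th root of unity, and it splits $H^i(\mathbf F_n;\mathbb C)$ into eigenspaces $H^i(\mathbf F_n)_\zeta$. The eigenspace for $\zeta=1$ is known from the work of Arnol'd [1]. Its Poincaré polynomial is
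$$\sum_j\beta_j(n)t^j=(1+2t)(1+3t)\cdots(1+(n-1)t).$$

The quotient of $\mathbf F_n$ by the alternating group is the Milnor fiber of the discriminant. Frenkel' [11], Markaryan [16] and De Concini, Procesi and Salvetti [6] find its rational homology, and Callegaro [2] finds its integral homology.

Much less is known about $\mathbf F_n$ itself. Cohen and Suciu [4], Denham [8] and Dimca and Lehrer [10] treat small values of $n$, and Măcinic and Papadima [15] compute $H^1$. In [19] Settepanella proves that the monodromy is trivial in degrees below roughly $n/3$. In [17] Miller and Tosteson compute the stable integral homology. Recently Ma [14] has used the center of the braid group to obtain linear vanishing ranges for twisted coefficients. Our Proposition 3.2 is a statement of that type, and we do not claim it as new. To our knowledge, no earlier work computes the nontrivial eigenspaces for general $n$ beyond their vanishing range.

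In this paper we prove two theorems about these eigenspaces. Suppose that the order $d>1$ of $\zeta$ is a power of a prime $p$. Put $m=d$ for odd $p$ and $m=2d$ for $p=2$. The eigenvalue can occur only if $n=km$ or $n=km+1$. Theorem 6.1 gives, for all $i$,
$$H^i(\mathbf F_n)_\zeta\simeq H^{i-k(m-2)}_{\text{ét}}(Z;\overline{\mathbb Q}_\ell).$$
Here $Z$ is the variety over $\overline{\mathbb F}_p$ of ordered sets of $n$ distinct points, up to affine transformations, which are the roots of a polynomial $g(x^m)+xh(x^m)$ of degree $n$. The theorem also covers eigenvalues of arbitrary order, with a rank one sheaf on $Z$.

Theorem 6.2 shows that, for $j\le k-2$, the group $H^{k(m-2)+j}(\mathbf F_n)_\zeta$ consists of one copy (two if $p=2$) of $H^j(\mathbf F_n)_1$. The isomorphism is multiplication by classes coming from the Milnor fiber of the discriminant. We deduce the following.

**Corollary 6.3.** *Let $n\ge3$ and $i\le 2\lfloor n/3\rfloor-2$. The characteristic polynomial of the monodromy on $H^i(\mathbf F_n;\mathbb Q)$ is*
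$$\varphi_1^{\beta_i(n)}\,\varphi_3^{a_3}\,\varphi_2^{2a_4}\,\varphi_5^{a_5}.$$
*Here $\varphi_d$ is the $d$-th cyclotomic polynomial, $a_m=\beta_{i-(m-2)\lfloor n/m\rfloor}(n)$ if $n\equiv0,1 \pmod m$, and $a_m=0$ otherwise.*

We do not obtain closed formulas for all the remaining Betti numbers.

The two proofs use several earlier ideas. Deducing stability from the connectivity of a bar complex follows Galatius, Kupers and Randal-Williams [12], and Lemma 3.3 is a sliding puzzle in the sense of Wilson [21]. Localization at critical points modulo $p$ appears, for curves, in Coleman and McCallum [5]. Related results for arrangements are the modular bounds of Papadima and Suciu [18] and the link between critical sets and resonance in [3]. The critical equations of $\Delta$ modulo $p$ are Bethe equations, which are studied by Wakabayashi [20].

## 2 Notation and definitions

Let $\mathbf Y_n=\{\Delta\neq0\}\subset\mathbb C^n$ and $\mathbf M_n=\mathbf Y_n/\mathrm{Aff}(\mathbb C)=M_{0,n+1}$. Fix a root of unity $\zeta$ of order $d>1$. Let $L_\zeta$ be the rank one local system on $\mathbf Y_n$ with monodromy $\zeta$ around each hyperplane.

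Put $m=m(d)=d$ if $d$ is odd and $m=2d$ if $d$ is even. An integer $a\ge0$ is *resonant* if $d\mid\binom a2$, or equivalently $m\mid a(a-1)$. Let $\rho(a)$ be the number of resonant integers in $[1,a]$, and let $c(a)=a-\rho(a)$. If $d$ is a prime power, the resonant integers are the $a=km+\varepsilon$ with $\varepsilon\in\{0,1\}$, and
$$\rho(a)=2k+\varepsilon,\qquad c(a)=k(m-2).$$

The $\zeta$-eigenspace is zero unless $n$ is resonant. In that case $L_\zeta$ descends to $\mathbf M_n$. Since $\mathbf F_n\to\mathbf M_n$ is a cyclic cover and $\mathbf Y_n\simeq\mathbf M_n\times\mathbb C^*$, we have, with a suitable orientation of the monodromy,
$$H^i(\mathbf F_n)_\zeta=H_i(\mathbf M_n;L_\zeta)^*,\qquad H_*(\mathbf Y_n;L_\zeta)=H_*(\mathbf M_n;L_\zeta)\otimes H_*(\mathbb C^*).\tag{1}$$

Let $\mathbb C_q$ be the module on which each standard generator of the braid group $\mathrm{Br}(n)$ acts by $-q$.

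**Theorem 2.1** ([16]; see [2, Section 4]). *If $q$ has order $m\ge3$, then*
$$\bigoplus_nH_*(\mathrm{Br}(n);\mathbb C_q)\simeq\Lambda[x_1]\otimes\mathbb C[y_m]\otimes\Lambda[x_m].$$
*The subscript is the number of strands, and $x_1,y_m,x_m$ have homological degrees $0,m-2,m-1$. For $n\ge2$ the trivial module has homology $\mathbb C$ in degrees $0$ and $1$ and none elsewhere, while the sign module has no homology.*

Let $\Sigma$ be the set of square roots of $\zeta$ of order $m$, and fix $q\in\Sigma$. Thus $\Sigma=\{q\}$ for odd $d$ and $\Sigma=\{\pm q\}$ for even $d$. As $L_\zeta$ is the pullback of $\mathbb C_q$, the group $\mathfrak S_n$ acts on $H_*(\mathbf Y_n;L_\zeta)$. The trivial and sign components are $H_*(\mathrm{Br}(n);\mathbb C_{\pm q})$.

For $n=km+\varepsilon$ and $q'\in\Sigma$, the group $H_{k(m-2)}(\mathrm{Br}(n);\mathbb C_{q'})$ is spanned by $e_n=y_m^kx_1^\varepsilon$. We write $\Theta_{q'}$ for the pullback of the dual class to $\mathbf Y_n$.

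For a complex $X$, the notation $X\ge r$ means that $H_j(X)=0$ for $j<r$. The shift $[1]$ raises homological degrees.

## 3 Annular braids and some lemmas

Let $\mathbf U_r$ be the ordered configuration space of $r$ points in $\mathbb C^*$. Let $G_r$ be the fundamental group of the aspherical space $\mathbf U_r/\mathfrak S_r$, based at $\{1,\dots,r\}$. Surrounding one configuration by another gives associative homomorphisms
$$G_r\times G_s\to G_{r+s},\qquad \mathrm{Br}(r)\times G_s\to\mathrm{Br}(r+s).$$

Let $w,w'\colon G_r\to\mathbb Z$ be the winding numbers of $\Delta^2$ and of $\prod z_i$, and put $\chi^q_a=(-q)^w\zeta^{aw'}$. This character restricts to $\chi_a^q\boxtimes\chi_{a+r}^q$ on $G_r\times G_s$. We denote the corresponding local system on $\mathbf U_r$ by $L_a$.

We regard an $\mathfrak S_r$-module as a functor on sets of $r$ labels, and tensor products include a sum over all distributions of the labels. An *algebra* is a family of complexes $A(a,b)$ of $\mathfrak S_{b-a}$-modules, for $a\le b$, with $A(a,a)=\mathbb C$ and associative products $A(a,b)\otimes A(b,b')\to A(a,b')$. By Schur–Weyl duality these are ordinary differential graded categories with a polynomial action of $GL_\infty$, so the usual homological algebra applies.

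Using normalized chains and the shuffle product, define
$$A(a,b)=C_*\big(G_{b-a};\chi_a^q\otimes\mathbb C[\mathfrak S_{b-a}]\big).$$
Its homology is $H_*(\mathbf U_{b-a};L_a)$. Define $P^+$ and $P^-$ in the same way, with $\chi_a^q$ replaced by the trivial character and the sign character. For $a<b$, the bar complex of an algebra is
$$\mathrm{Bar}(a,b)=\bigoplus_{a=a_0<\dots<a_t=b}A(a_0,a_1)\otimes\dots\otimes A(a_{t-1},a_t)[t].$$

**Lemma 3.1.** *Restrict all indices to resonant integers. Then $\mathrm{Bar}(a,b)\ge b-a$ for $A$, and $\mathrm{Bar}(a,b)\ge\rho(b)-\rho(a)$ for $P^\pm$.*

*Proof.* First allow all indices. Put $r=b-a$ and $X=\mathbf U_r/\mathfrak S_r$. Let $X_i\subset X$ be the open set where the $i$-th and $(i+1)$-st smallest absolute values differ. The intersections of the $X_i$ are classifying spaces for the groups $G_{r_1}\times\dots\times G_{r_t}$. By Mayer–Vietoris, the bar complex computes $H_{*-1}(X,\bigcup X_i)$ with local coefficients.

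The complement of $\bigcup X_i$ consists of the configurations lying on one circle centered at $0$. It is a closed submanifold of codimension $r-1$. The Thom isomorphism gives $\mathrm{Bar}(a,b)\ge r$ for all three algebras.

The full rotation is central in $G_{b-a}$ and acts on the coefficients of $A(a,b)$ by $\zeta^{\binom b2-\binom a2}$. Hence $A(a,b)$ is acyclic when exactly one of $a,b$ is resonant. So deleting the nonresonant indices does not change the bar homology of $A$ between resonant indices.

For $P^\pm$ we delete the indices one at a time. The words avoiding an index $t\in(a,b)$ form a subcomplex, with quotient $\mathrm{Bar}(a,t)\otimes\mathrm{Bar}(t,b)$. By induction, the bound at each stage is the number of remaining indices in $(a,b]$. ∎

From now on all indices are resonant, and **we lower the degrees in $A(a,b)$ by $c(b)-c(a)$**. All three algebras then satisfy
$$\mathrm{Bar}(a,b)\ge\rho(b)-\rho(a).\tag{2}$$

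**Proposition 3.2.** *We have $A\ge0$. For resonant $n\ge2$, the group $H^i(\mathbf F_n)_\zeta$ vanishes for $i<c(n)$. If $d$ is a prime power, it is nonzero for $i=c(n)$.*

*Proof.* The complex $A(a,b)[1]$ is a subcomplex of $\mathrm{Bar}(a,b)\ge1$. By induction on $b-a$ the quotient is $\ge2$, so $A(a,b)\ge0$. Now $A(1,n)$ computes $H_*(\mathbf Y_n;L_\zeta)$, because $\mathbf U_{n-1}$ is $\mathbf Y_n$ modulo translations. The other statements follow from (1) and Theorem 2.1. ∎

Until the end of Section 4, $d$ is a prime power. We give the component $(a,b)$ the *weight* $\lfloor b/m\rfloor-\lfloor a/m\rfloor$, and write $X_k$ for the part of weight $k$ of $X$. The algebra $R=H_0(A_0)$ is spanned by the identities and by the point classes $x\in H_0(\mathbf U_1)$ in the components $(km,km+1)$.

Call an $R$-bimodule $X$ of a given positive weight *sliding* if multiplication by $x$, carrying a fixed new label, gives bijections
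$$X(a+1,b)\to X(a,b)\quad(m\mid a),\qquad X(a,b)\to X(a,b+1)\quad(m\mid b).$$
Call it *invariant-free* if, moreover, the alternating group fixes no nonzero vector of $X(a,b)$ whenever $m$ divides both $a$ and $b$. The bijections then give the same property for $X(a,b+1)$ and $X(a+1,b+1)$.

**Lemma 3.3.** *Let $X,Y$ be sliding. Then $X\otimes_RY=0$ in each of the following cases:*

(a) *one of them is invariant-free;*

(b) *the symmetric groups act trivially on one of them and by the sign on the other.*

*Proof.* Fix a component $(a,b')$ of the product and its set of labels $S$. The possible intermediate indices are $b$ and $b+1$, for one multiple $b$ of $m$. Put $\Phi=X(a,b+1)$ and $\Psi=Y(b,b')$. Each of them takes at least three labels.

Multiplying by $x$ with an auxiliary label $*$, we identify $X(a,b)$ with $\Phi$ and $Y(b+1,b')$ with $\Psi$. The component becomes the quotient of
$$\bigoplus_{S\sqcup\{*\}=S_1\sqcup S_2}\Phi[S_1]\otimes\Psi[S_2]$$
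by the relations which exchange $*$ with any label of the other factor.

Think of a generator as a vector of $\Phi\otimes\Psi$ together with a placement of the labels in its slots. We can move $*$ to either factor. Suppose it occupies the slot $v$. Take another slot $v'$ of that factor and two slots $u,u'$ of the other factor. Moving $*$ along $v,u,v',u',v$ permutes the labels in $u,v',u'$ cyclically. These $3$-cycles generate the alternating group on all slots other than $v$. So the class of a generator is unchanged by even permutations of $S$.

In case (a), move $*$ out of the invariant-free factor and average over the alternating group of that factor. In case (b), apply one transposition in each factor, which changes the sign. ∎

## 4 Comparison with constant coefficients

For $q'\in\Sigma$, let $T(a,b)=C_*(G_{b-a};\chi_a^{q'})$, with degrees lowered as for $A$. It is a summand of $A(a,b)$, so $T\ge0$. The homomorphism $\mathrm{Br}(a)\times G_{b-a}\to\mathrm{Br}(b)$ defines a functional $\theta$ on $H_0(T(a,b))$ by
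$$e_a\cdot u=\theta(u)e_b.$$
It is multiplicative, by associativity. It is nonzero when $m\mid a$, since the image of $e_{b-a}$ under $\mathrm{Br}(b-a)\to G_{b-a}$ has value $\pm1$.

The Alexander–Whitney diagonal is compatible with shuffle products. For $q'=\pm q$ we therefore have maps of algebras
$$A\longrightarrow T\odot P^\pm\xleftarrow{\ \sim\ }\tau_{\ge0}T\odot P^\pm\xrightarrow{\ \theta\ }P^\pm,$$
where $\odot$ is the tensor product taken in each component. Replacing $A$ by a quasi-free resolution, we get an algebra map $A\to P^\pm$. In homology it is the cap product with $\theta$. It is a quasi-isomorphism in weight zero, so we may replace $P_0^\pm$ by $O=A_0$.

Set $A'=P^+$ if $d$ is odd. If $d$ is even, set
$$A'=O\oplus P^+_{>0}\oplus P^-_{>0},$$
where the last two summands multiply to zero in either order. We obtain an algebra map $f\colon A\to A'$. Let $C$ be its cone, so that $C_0\simeq0$.

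**Lemma 4.1.** *Let $r\ge1$. The bimodules $H_0(A_r)$ and $H_0(A'_r)$ are sliding, and $C_r\ge1$. If $C_r\ge r$, then $H_r(C_r)$ is sliding and invariant-free.*

*Proof.* Take $(a,b)$ of weight $r$ with $m\mid a$, and put $N=b-a$. Consider the bundle
$$\pi\colon\mathbf U_N\to\mathbf Y_N/\mathbb C=\mathbf U_{N-1},\qquad z\mapsto(z_i-z_1)_{i>1}.$$
Its fiber is a plane with $N$ punctures, and the classes $d\log z_i$ restrict to a basis of the first cohomology of the fiber. We have $L_a=\pi^*L_{a+1}$. Adding a point near $0$ is a homotopy section of $\pi$, and it induces left multiplication by $x$.

By Leray–Hirsch, $\pi_*$ is bijective in the lowest degree. In particular $\theta$ is pulled back along $\pi$. Hence, in homology,
$$f_{a,b}\simeq f_{a+1,b}\oplus f_{a+1,b}[1]^{\oplus N},\tag{3}$$
and $\pi_*$ is the projection to the first summand. The inversion $z\mapsto1/z$ gives the analogous decomposition for right multiplication by $x$. This proves the assertion about $H_0(A_r)$ and $H_0(A'_r)$.

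The map $\pi$ is $\mathfrak S_N$-equivariant. Up to nonzero scalars, the first summand of (3) is the cap product with the classes $\Theta_{q'}$:
$$\phi_j\colon H_{c(N)+j}(\mathbf Y_N;L_\zeta)\to\bigoplus_{q'\in\Sigma}H_j(\mathbf Y_N;\mathbb C).\tag{4}$$
Here the summand for $-q$ is twisted by the sign. The classes $\Theta_{q'}$ transform by different characters, so $\phi_0$ is onto. Hence $C_r\ge1$.

Suppose that $C_r\ge r$. In weight $r$, the map $H_j(f)$ is then bijective for $j\le r-2$ and onto for $j=r-1$. So the second summand of (3) contributes to neither end of
$$0\to\operatorname{coker}H_r(f)\to H_r(C_r)\to\ker H_{r-1}(f)\to0.$$
Thus $\pi_*$ is bijective on both ends, and so is its section, multiplication by $x$. The same holds on the right, so $H_r(C_r)$ is sliding.

It remains to show that, for $N=rm$, neither $\operatorname{coker}\phi_r$ nor $\ker\phi_{r-1}$ has a trivial or sign component. By Theorem 2.1, the trivial components of both sides of (4) are one-dimensional for $j=0,1$ and zero otherwise. The map between them is bijective, because $\Theta_q\ne0$ and, by (1), $\Theta_q\cup d\log\Delta\ne0$. For even $d$ the same argument applies to the sign components.

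For odd $d$, the sign component of the target is zero and $-q$ has order $2m$. The sign component of the source vanishes for odd $r$. For even $r$ it begins in degree $r(m-1)=c(N)+r$, so it does not contribute to $\ker\phi_{r-1}$. ∎

Tensor products over differential graded algebras are now derived. If $X\ge r$ and $Y\ge s$, then $X\otimes_OY\ge r+s$, and
$$H_{r+s}(X\otimes_OY)=H_r(X)\otimes_RH_s(Y).\tag{5}$$
Put $B(A)=O\otimes_AO$, and similarly for the other algebras. Then $B(A)_0=O$ and $B(A)_1=A_1[1]$. Filtering two $A$-modules by weight, we see that $(X\otimes_AY)_k$ has a finite filtration with quotients
$$X_r\otimes_OB(A)_s\otimes_OY_t,\qquad r+s+t=k.\tag{6}$$

**Lemma 4.2.** *For $k\ge2$ we have $B(A)_k\ge k+1$ and $B(A')_k\ge k+1$.*

*Proof.* Let $K$ be the span of the identities. Then $K\otimes_OB(A)\otimes_OK$ is the bar complex, whose part of weight $k$ is $\ge2k-1$ by (2). The augmentation ideal of $R$ is nilpotent, so (5) and Nakayama's lemma give $B(A)_k\ge2k-1$. The same holds for $P^\pm$. This settles the case of odd $d$.

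For even $d$, put $W^\pm=(O\otimes_{A'}P^\pm_{>0})[1]$. For $k\ge1$ we have $B(A')_k=W_k^+\oplus W_k^-$ and $(O\otimes_{A'}P^\pm)_k=W_k^\mp$. Write
$$W^\pm=(O\otimes_{A'}P^\pm)\otimes_{P^\pm}P^\pm_{>0}[1]$$
and filter the first factor by weight. In weight $k$ the quotients are $B(P^\pm)_k$ and the complexes $W_r^\mp\otimes_OB(P^\pm)_s$ with $r,s\ge1$ and $r+s=k$.

By induction they are all $\ge k+1$, except possibly when $r=s=1$. In that case the homology in degree $2$ is $H_0(P_1^\mp)\otimes_RH_0(P_1^\pm)$, which vanishes by Lemma 3.3(b). ∎

**Proposition 4.3.** *For all $k$ we have $C_k\ge k$.*

*Proof.* Lemma 4.1 gives the case $k=1$. Let $k\ge2$ and assume the statement in smaller weights. Then $E_r=H_r(C_r)$ is sliding and invariant-free for $1\le r<k$.

We first show that
$$(C\otimes_AC)_h\ge h+1\qquad\text{for }h\le k.\tag{7}$$
The nonzero quotients in (6) have $1\le r,t<k$. Those with $s\ge2$ satisfy the bound by Lemma 4.2. Those with $s=0,1$ are $\ge h$, and their homology in degree $h$ is
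$$E_r\otimes_RE_t\qquad\text{or}\qquad E_r\otimes_RH_0(A_1)\otimes_RE_t.$$
Both groups vanish by Lemma 3.3(a).

Let $\Omega$ be the homotopy fiber of the multiplication $A'\otimes_AA'\to A'$. It is an $A'$-bimodule. The map $f\otimes1$ splits the multiplication, so $\Omega\simeq C\otimes_AA'$ as an $A$-bimodule. This gives a triangle
$$C\to\Omega\to C\otimes_AC.\tag{8}$$
By (7), for $r<k$ we have $\Omega_r\ge r$, and $H_r(\Omega_r)$ is a quotient of $E_r$.

Now $\overline\Omega=O\otimes_{A'}\Omega\otimes_{A'}O$ is the homotopy fiber of $B(A)\to B(A')$. Hence $\overline\Omega_k\ge k$, by Lemma 4.2. Filtering $\Omega$ by weight, we find that the cone of $\Omega_k\to\overline\Omega_k$ has a filtration with quotients
$$B(A')_s\otimes_O\Omega_r\otimes_OB(A')_t,\qquad r+s+t=k,\quad 1\le r<k.$$
Each is $\ge k+1$. If $s\ge2$ or $t\ge2$, this follows from Lemma 4.2. Otherwise the homology in degree $k$ is a quotient of a tensor product in which $E_r$ is adjacent to $H_0(A'_1)$, and Lemma 3.3(a) applies.

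Therefore $\Omega_k\ge k$. By (7) and (8), $C_k\ge k$. ∎

## 5 Reduction modulo $p$

Let $d>1$ be arbitrary again and let $n\ge2$ be resonant. Let $p^e>1$ be the exact power of a prime $p$ dividing $d$, and put $\kappa=\overline{\mathbb F}_p$. The compactification $\overline{\mathbf M}=\overline M_{0,n+1}$ is smooth and proper over $\mathbb Z$, and its boundary has relative normal crossings. The cover $\mathbf F_n\to\mathbf M_n$ extracts an $\binom n2$-th root of the unit
$$u=\Delta\big/(z_2-z_1)^{\binom n2}.$$

For $1\le s\le e$ put
$$m_s=m(p^s),\qquad c_s=(m_s-2)\lfloor n/m_s\rfloor,\qquad \Lambda_s=\kappa[x^{m_s}]+x\,\kappa[x^{m_s}].$$
The space $\Lambda_s$ is stable under affine substitutions. So the condition $\prod(x-z_i)\in\Lambda_s$ defines a subscheme $Z_s\subset\mathbf M_n\otimes\kappa$. Put also $Z_0=\mathbf M_n\otimes\kappa$ and $c_0=0$. Let $\overline Z_s$ be the closure of $Z_s$ in $\overline{\mathbf M}\otimes\kappa$.

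**Lemma 5.1.** (a) *The variety $\overline Z_s$ is smooth of pure codimension $c_s$ and transverse to the boundary strata. The group $\mathfrak S_n$ is transitive on its components. On $Z_s$ we have $u=u_s^{p^s}$ for a unit $u_s$.*

(b) *For $s<e$, the zero set of the logarithmic form $d\log u_s$ on $\overline Z_s$ is $\overline Z_{s+1}$. At a point of this set, write $u_s=t^av$, where the $t_i$ are local equations of the boundary and $v$ is a unit. Then the Hessian of $v$ along $\{t=0\}$ has rank $c_{s+1}-c_s$.*

The proof is given in the Appendix.

Let $\mathfrak o$ be the ring of integers of a finite extension of $\operatorname{Frac}W(\kappa)$, which we enlarge when needed. Fix a prime $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\simeq\mathbb C$. For a character $\chi$ of $\mu_d$, let $L_\chi(g)$ be the Kummer sheaf of a function $g$ on the geometric generic fiber.

We use the following properties of nearby cycles over $\mathfrak o$ ([7] and [13, Section 4]). They commute with proper direct images, smooth inverse images and external tensor products, and they preserve perversity. For a Kummer sheaf of order prime to $p$, extended by zero across a relative normal crossings divisor, they give the corresponding sheaf on the special fiber.

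A *chart* is a smooth $\mathfrak o$-scheme $X$ with étale coordinates $(t,w)$ and a function $g=t^av$, where $v$ is a unit. Let $\Psi(g,\chi)$ denote the nearby cycles of the extension by zero of $L_\chi(g)$ across $\{\prod t_i=0\}$. In this section degrees are cohomological.

**Lemma 5.2.** *Suppose that $p$ divides the order of $\chi$. Let $z$ be a closed point of the special fiber with $t(z)=0$.*

(a) *If the logarithmic form $d\log g$ is nonzero at $z$, then $\Psi(g,\chi)_z=0$.*

(b) *Suppose that it vanishes at $z$, and that the Hessian of $v$ in some coordinates $y_1,\dots,y_r$ among the $w$ is invertible at $z$. Let $X'=\{\partial v/\partial y=0\}$. Then, étale locally near $z$, the complex $\Psi(g,\chi)$ is the direct image of $\Psi(g|_{X'},\chi)[-r]$.*

*Proof.* (a) On $\mathbb A^1$, the extension by zero of $L_\chi(y)$ is an isotypic component of the direct image of the constant sheaf under the finite map $y\mapsto y^d$. The group $\mu_{p^e}$ acts trivially on the special fiber, and $\chi$ is nontrivial on it. So this component has no nearby cycles.

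If some $a_i$ is prime to $p$, we absorb $v$ into $t_i$ étale locally. Otherwise some $\partial v/\partial w_j$ is nonzero at $z$, and we use $v$ as a coordinate in place of $w_j$. In both cases the sheaf is an external product with a factor of the kind just considered.

(b) The scheme $X'$ is étale over the coordinates other than $y$. After étale localization and translation of $y$, we may suppose $X'=\{y=0\}$ and write
$$v=v|_{X'}\cdot\Big(1+\sum_{i\le j}b_{ij}y_iy_j\Big).$$
Over a strictly henselian ring, all quadratic forms of rank $r$ with invertible polar matrix are isomorphic. This includes $p=2$, where $r$ must be even. A further change of coordinates thus gives $g=g|_{X'}\cdot(1+Q(y))$ for a fixed form $Q$. By (a) and perversity, $\Psi(1+Q,\chi)$ is a vector space $V$ placed at the origin in degree $r$. It remains to show that $\dim V=1$.

Choose integers $a_0,\dots,a_{r+1}$ prime to $p$ with sum zero. Consider $\prod y_i^{a_i}$ on the projective space $\{\sum y_i=0\}\simeq\mathbb P^r$. Modulo $p$, its logarithmic differential has nonzero residues and a single, reduced zero $[a_0:\dots:a_{r+1}]$. Hence the compactly supported cohomology of its Kummer sheaf is $V[-r]$. The complement of $r+2$ general hyperplanes in $\mathbb P^r$ has Euler characteristic $(-1)^r$, so $\dim V=1$. ∎

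**Lemma 5.3.** *Let $v$ be a unit on a smooth $\mathfrak o$-scheme $X$, and let $\chi$ have order $p$. Suppose that the nearby cycles of $L_\chi(v)$ are nonzero at every generic point of the special fiber. Then, after enlarging $\mathfrak o$, the unit $v$ is a $p$-th power étale locally on $X$.*

*Proof.* The stalk at such a point $\xi$ is the Galois cohomology of the field
$$E=\mathcal O^{\mathrm{sh}}_{X,\xi}\otimes_{\mathfrak o}\overline{\operatorname{Frac}\mathfrak o}.$$
This field is henselian, with divisible value group and separably closed residue field. Its Galois group is therefore pro-$p$, and only $H^0$ can be nonzero. So $L_\chi(v)$ is trivial over $E$, that is, $v\in E^p$.

After enlarging $\mathfrak o$, the normalization of $X$ in the cover defined by $v^{1/p}$ is thus étale in codimension one. By purity of the branch locus it is étale. ∎

Let $\mathcal G_\chi$ be the nearby cycles on $\overline{\mathbf M}\otimes\kappa$ of the extension by zero of $L_\chi(u)$. The complex $\mathcal G_\chi[n-2]$ is perverse. By proper base change and Poincaré duality,
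$$H_i(\mathbf M_n;L_\chi(u))\simeq H^{2(n-2)-i}(\overline{\mathbf M}\otimes\kappa;\mathcal G_\chi).\tag{9}$$

**Proposition 5.4.** *If $p^e$ divides the order of $\chi$, then $\mathcal G_\chi[c_e]$ is the extension by zero of a lisse rank one sheaf $\mathcal E_\chi$ on $Z_e$.*

*Proof.* We prove the following statements by induction on $s$, for all $\chi$ of order divisible by $p^s$.

(i) The complex $\mathcal G_\chi$ is supported on $\overline Z_s$.

(ii) Étale locally, $\overline Z_s$ with its boundary is the special fiber of a chart $(X,g)$, independent of $\chi$, such that $g$ lifts $u_s$ and
$$\mathcal G_\chi\simeq\Psi(g,\chi^{p^s})[-c_s].$$

The case $s=0$ is the definition. Suppose that they hold for some $s<e$, and let $p^{s+1}$ divide the order of $\chi$. Lemmas 5.1 and 5.2(a) give (i) for $s+1$.

At a point of $\overline Z_{s+1}$, apply Lemma 5.2(b) with $r=c_{s+1}-c_s$. The special fiber of $X'$ is smooth, contains $\overline Z_{s+1}$ and has the same dimension. So the two coincide near the point, and there
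$$\mathcal G_\chi\simeq\Psi(g|_{X'},\chi^{p^s})[-c_{s+1}].$$
To obtain (ii) we must extract a $p$-th root of $g|_{X'}=t^av$. The exponents $a_i$ are divisible by $p$, because they are the residues of $d\log u_s$.

To treat $v$, take $\chi$ of order exactly $p^{s+1}$. By Proposition 3.2, the group (9) is nonzero for $i=c_{s+1}$. A perverse sheaf whose support has dimension $\delta$ has no cohomology above degree $\delta$. Hence the support of $\mathcal G_\chi$ has dimension at least $n-2-c_{s+1}=\dim\overline Z_{s+1}$. It is $\mathfrak S_n$-invariant, so it is all of $\overline Z_{s+1}$. Lemma 5.3 now provides the root of $v$, and the induction is complete.

For $s=e$ the character $\chi^{p^e}$ has order prime to $p$, so (i) and (ii) give the Proposition. ∎

## 6 Main results

**Theorem 6.1.** *Let $\zeta$ have order $d>1$ dividing $\binom n2$, where $n\ge2$. Let $p^e>1$ be the exact power of a prime $p$ dividing $d$, and put $\mu=m(p^e)$. Let $Z\subset M_{0,n+1}\otimes\overline{\mathbb F}_p$ be the smooth affine variety defined by*
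$$\prod_{i=1}^n(x-z_i)\in\overline{\mathbb F}_p[x^\mu]+x\,\overline{\mathbb F}_p[x^\mu].$$
*Then, for every $i$,*
$$H^i(\mathbf F_n)_\zeta\simeq H_{\text{ét}}^{\,i-(\mu-2)\lfloor n/\mu\rfloor}(Z;L'),$$
*where $L'$ is the Kummer sheaf of $u$ associated with the prime-to-$p$ part of $\zeta^{-1}$. If $d$ is a power of $p$, then $L'$ is the constant sheaf $\overline{\mathbb Q}_\ell$.*

*Proof.* Write $L_\zeta=L_\chi(u)$. By (9), Proposition 5.4 and Poincaré duality on $Z=Z_e$,
$$H^i(\mathbf F_n)_\zeta\simeq H^{i-c_e}(Z;\mathcal E_\chi^\vee).$$
Factor $\chi=\chi_p\chi'$, with $\chi_p$ of order $p^e$ and $\chi'$ of order prime to $p$. The sheaf $L_{\chi'}(u)$ is lisse on $\mathbf M_n\otimes\mathfrak o$, so $\mathcal E_\chi=\mathcal E_{\chi_p}\otimes L_{\chi'}(u)$.

The displayed formula for $\chi_p$, together with Proposition 3.2, gives $H^0(Z;\mathcal E_{\chi_p}^\vee)\ne0$. Thus $\mathcal E_{\chi_p}$ is constant on one component of $Z$. Its isomorphism class is $\mathfrak S_n$-invariant, so it is constant on every component. ∎

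**Theorem 6.2.** *Let $\zeta$ have prime power order $d>1$. Let $m=m(d)$ and $n=km+\varepsilon$, with $k\ge1$ and $\varepsilon\in\{0,1\}$. The cup product*
$$\bigoplus_{q'\in\Sigma}H^j(\mathbf F_n)_1\longrightarrow H^{k(m-2)+j}(\mathbf F_n)_\zeta,\qquad(\alpha_{q'})\mapsto\sum_{q'}\Theta_{q'}\cup\alpha_{q'},$$
*is bijective for $j\le k-2$ and injective for $j=k-1$. Moreover, $H^i(\mathbf F_n)_\zeta\neq0$ exactly when $k(m-2)\le i\le n-2$.*

*Proof.* By Proposition 4.3, the map (4) is bijective for $j\le k-2$ and onto for $j=k-1$. The classes $\Theta_{q'}$ lie in the lowest nonzero degree, so they come from $\mathbf M_n$. By (1), the map in the statement is a direct summand of the dual of (4).

Denham, Suciu and Yuzvinsky [9, Corollary 6.2] prove that nonzero cohomology of a rank one local system on an essential projective arrangement complement propagates to all higher degrees, up to the complex dimension. With Proposition 3.2, this gives the last assertion. ∎

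**Corollary 6.3.** *For $n\ge3$ and $i\le2\lfloor n/3\rfloor-2$, the characteristic polynomial of the monodromy on $H^i(\mathbf F_n;\mathbb Q)$ is $\varphi_1^{\beta_i(n)}\varphi_3^{a_3}\varphi_2^{2a_4}\varphi_5^{a_5}$, with $a_m$ as in the Introduction.*

*Proof.* Since $m\not\equiv2\pmod 4$, either $m\in\{3,4,5\}$ or $m\ge7$.

Suppose $m\ge7$. An integer is resonant exactly when it is $0$ or $1$ modulo each maximal prime power factor of $m$. These factors are at least $3$, and one of them is at least $4$. Hence the resonant integers in $[1,m]$ are at least $3$ apart. If there are $\omega$ factors, their number is $2^\omega\le m/3$. It follows that $\rho(n)\le(n+2)/3$, so $c(n)\ge(2n-2)/3>i$. By Proposition 3.2 these eigenvalues do not occur.

The values $m=3,4,5$ correspond to $d=3,2,5$. For $n=km+\varepsilon$ they satisfy $2\lfloor n/3\rfloor\le k(m-1)$. Thus $i-k(m-2)\le k-2$, and Theorem 6.2 applies. ∎

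Table 1 lists some dimensions given by Theorem 6.2. A dash marks a degree outside its range.

| $i$ | $5$ | $6$ | $7$ | $8$ | $9$ | $10$ |
|---|---|---|---|---|---|---|
| $d=3$ | 1 | 119 | 6461 | 211939 | – | – |
| $d=2$ | 0 | 0 | 0 | 2 | 238 | 12922 |
| $d=5$ | 0 | 0 | 0 | 0 | 1 | 119 |

*Table 1: $\dim H^i(\mathbf F_{16})_\zeta$ for $\zeta$ of order $d$.*

For $n=m$ a prime power, the roots of a separable polynomial $x^m+ax+b$ form an affine line over $\mathbb F_m$. So $Z$ consists of $(m-2)!$ points. For $m\ge5$ this shows that the bound $k-2$ in Theorem 6.2 cannot in general be replaced by $k-1$.

## Appendix

*Proof of Lemma 5.1.* We work over $\kappa$.

**(i) The open stratum.** Let $s\ge1$, $\mu=m_s$ and $N=k\mu+\varepsilon$ with $\varepsilon\in\{0,1\}$. The map $z\mapsto f=\prod(x-z_i)$ is étale on $\mathbf Y_N$, and the condition $f\in\Lambda_s$ is linear. So this condition defines a smooth subscheme of codimension $k(\mu-2)$, whose quotient by $\mathfrak S_N$ is irreducible.

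Suppose $k\ge1$, the case $k=0$ being trivial, and write $f=g(x^\mu)+xh(x^\mu)$. One of $g,h$ is monic of degree $k$. Call it $\phi$. The other, $\psi$, is arbitrary of degree at most $k-1+\varepsilon$. Since $f'=h(x^\mu)$,
$$\Delta^2=\pm\operatorname{Res}(\phi,\psi)^\mu.$$
Hence $\Delta$ has a $p^s$-th root on this subscheme. The logarithmic differential of the root is a nonzero constant times $d\log\operatorname{Res}(\phi,\psi)$.

Suppose further that $N\equiv0,1\pmod{m_{s+1}}$. We claim that the zero *scheme* of this form is given by $f\in\Lambda_{s+1}$. Let $\langle\alpha,\beta\rangle$ be the coefficient of $x^{k-1}$ in $\alpha\beta\bmod\phi$. This pairing is perfect on polynomials modulo $\phi$, over any base ring. The value of $d\log\operatorname{Res}$ on a tangent vector $(\dot\phi,\dot\psi)$ is
$$\langle\phi'/\psi,\dot\psi\rangle-\langle\psi'/\psi,\dot\phi\rangle,$$
as one checks when $\phi$ has simple roots. Since $\phi'$ and $\psi'$ have degree less than $k$, the zero scheme is $\phi'=\psi'=0$. This proves the claim.

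The claim also holds for $s=0$. Write $f=\sum f_jx^j$ and $f^{[2]}=\sum\binom j2f_jx^{j-2}$. Then
$$\partial\log\Delta/\partial z_i=f^{[2]}(z_i)/f'(z_i).$$
The zero scheme is therefore $f^{[2]}=0$, that is, $f\in\Lambda_1$.

These statements pass to the slice $\mathbf M_N=\{z_1=0,z_2=1\}$, because the degree $\binom N2$ of $\Delta$ is divisible by the relevant power of $p$. They remain true if we add further points which do not enter into $f$ or $\Delta$, and normalize any two of the points.

**(ii) The boundary strata.** A stratum $\mathbf M_\Gamma$ corresponds to a rooted tree $\Gamma$ with $n$ leaves. The standard coordinates near it are of two kinds. Each inner vertex has positions $\xi_h$ for its children $h$, two of which are normalized to $0$ and $1$. Each inner vertex $h$ other than the root has a scale $t_h$. Along the path from the root to the leaf $i$,
$$z_i=\xi_{h_1}+t_{h_1}\big(\xi_{h_2}+t_{h_2}(\cdots)\big).$$
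Let $n_h$ be the number of leaves under $h$. Up to sign and a $d$-th power,
$$u=v\prod_ht_h^{\binom{n_h}2},\qquad v|_{\mathbf M_\Gamma}=\prod_{\{h,h'\}\text{ siblings}}(\xi_h-\xi_{h'})^{n_hn_{h'}}.\tag{10}$$

For $s\ge1$, call $\Gamma$ *$s$-admissible* if every $n_h$ is $0$ or $1$ modulo $m_s$. For an inner vertex $\nu$, let $J_\nu$ then be the set of its children with $n_h\equiv1$. We have $|J_\nu|\equiv0,1\pmod{m_s}$ and
$$\sum_\nu\lfloor|J_\nu|/m_s\rfloor=\lfloor n/m_s\rfloor.$$
So the conditions $\prod_{h\in J_\nu}(x-\xi_h)\in\Lambda_s$, for all $\nu$, define a smooth subscheme $Z_{s,\Gamma}\subset\mathbf M_\Gamma$ of codimension $c_s$. For $s=0$, every tree is admissible and $Z_{0,\Gamma}=\mathbf M_\Gamma$.

We claim that $Z_{s,\Gamma}\subset\overline Z_s$. It suffices to smooth one edge at a time. Consider an edge from $\nu$ to an inner child $h$, and translate so that $\xi_h=0$. Let $f$ and $g$ be the monic polynomials whose roots are the positions in $J_\nu\setminus\{h\}$ and in $J_h$, respectively. Put $r=\deg g$. Both $x^rf$ and $g$ belong to $\Lambda_s$, and hence so does
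$$F_t(x)=x^rf(x)+f(0)\big(t^rg(x/t)-x^r\big).$$
At $t=0$, the polynomials $F_t(x)$ and $t^{-r}F_t(tx)$ specialize to $x^rf$ and $f(0)g$. By Hensel's lemma, the roots of $F_t$ over $\kappa[[t]]$ degenerate to the prescribed points on the two components. We keep the remaining children of $\nu$ fixed and multiply the positions of the remaining children of $h$ by $t$. This proves the claim.

**(iii) The induction.** We show by induction on $s$ that $\overline Z_s$ is smooth, is transverse to the strata, and is the union of the $Z_{s,\Gamma}$ over the $s$-admissible trees. This is clear for $s=0$. Assume it for some $s<e$, and let $z\in Z_{s,\Gamma}$ be a zero of $d\log u_s$.

The residues vanish, so $\Gamma$ is $(s+1)$-admissible by (10). Write $u_s=t^av_s$ with $v_s$ a unit. Up to sign and a $p^{s+1}$-th power, $v|_{\mathbf M_\Gamma}$ is the product of the Vandermonde determinants of the sets $J_\nu$. By (i), the critical scheme of $v_s$ on $Z_{s,\Gamma}$ is therefore $Z_{s+1,\Gamma}$.

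This scheme is smooth of codimension $r=c_{s+1}-c_s$ in $Z_{s,\Gamma}$. So the Hessian of $v_s$ along the stratum has rank $r$ at $z$. Choose coordinates $y_1,\dots,y_r$ along a complement to its radical. Near $z$, the subscheme
$$W=\{\partial v_s/\partial y=0\}\subset\overline Z_s$$
is smooth of codimension $r$ and transverse to the strata.

The scheme $W$ contains the zero set of $d\log u_s$, which contains $\overline Z_{s+1}$ by (i). By (ii), $z$ belongs to $\overline Z_{s+1}$, which also has codimension $r$ in $\overline Z_s$. So these three sets coincide near $z$. This proves (b) and completes the induction. The remaining assertions of (a) were proved in (i). ∎

## References

[1] V I Arnol'd, *The cohomology ring of the colored braid group*, Math. Notes 5 (1969).

[2] F Callegaro, *The homology of the Milnor fiber for classical braid groups*, Algebr. Geom. Topol. 6 (2006), 1903–1923.

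[3] D C Cohen, G Denham, M Falk, A Varchenko, *Critical points and resonance of hyperplane arrangements*, Canad. J. Math. 63 (2011).

[4] D C Cohen, A I Suciu, *Homology of iterated semidirect products of free groups*, J. Pure Appl. Algebra 126 (1998).

[5] R Coleman, W McCallum, *Stable reduction of Fermat curves and Jacobi sum Hecke characters*, J. Reine Angew. Math. 385 (1988).

[6] C De Concini, C Procesi, M Salvetti, *Arithmetic properties of the cohomology of braid groups*, Topology 40 (2001).

[7] P Deligne, *Le formalisme des cycles évanescents*, SGA 7 II, Exposé XIII, Lecture Notes in Math. 340 (1973).

[8] G Denham, *The Orlik–Solomon complex and Milnor fibre homology*, Topology Appl. 118 (2002).

[9] G Denham, A I Suciu, S Yuzvinsky, *Abelian duality and propagation of resonance*, Selecta Math. 23 (2017).

[10] A Dimca, G Lehrer, *On the cohomology of the Milnor fibre of a hyperplane arrangement*, arXiv:1307.3847.

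[11] E V Frenkel', *Cohomology of the commutator subgroup of the braid group*, Funct. Anal. Appl. 22 (1988).

[12] S Galatius, A Kupers, O Randal-Williams, *Cellular $E_k$-algebras*, arXiv:1805.07184.

[13] L Illusie, *Autour du théorème de monodromie locale*, Astérisque 223 (1994).

[14] Z Y Ma, *Optimal homological vanishing: cancellation of character sums and Patterson's conjecture over $\mathbb F_q[t]$*, arXiv:2606.26440.

[15] A Măcinic, Ş Papadima, *On the monodromy action on Milnor fibers of graphic arrangements*, Topology Appl. 156 (2009).

[16] N S Markaryan, *Homology of braid groups with nontrivial coefficients*, Math. Notes 59 (1996).

[17] J Miller, P Tosteson, *Representation stability for pure braid group Milnor fibers*, arXiv:1909.07912.

[18] Ş Papadima, A I Suciu, *The spectral sequence of an equivariant chain complex and homology with local coefficients*, Trans. Amer. Math. Soc. 362 (2010).

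[19] S Settepanella, *A stability-like theorem for cohomology of pure braid groups of the series A, B and D*, Topology Appl. 139 (2004).

[20] Y Wakabayashi, *Dormant Miura opers, Tango structures, and the Bethe ansatz equations modulo $p$*, preprint (2019).

[21] R M Wilson, *Graph puzzles, homotopy, and the alternating group*, J. Combin. Theory Ser. B 16 (1974).
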